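\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\crex}{crex}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
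\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}

\title{Threefold singularities of local volume greater than $27/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Gorenstein canonical non-hypersurface threefold singularity has local volume greater than $\frac{27}{5}$ exactly when its tangent cone is the anticanonical cone over one of eight toric del Pezzo surfaces, and we compute the eight volumes. The main step is the optimal bound $\frac{27}{5}$ for singularities with at least two crepant exceptional divisors. As applications, we answer a question of Yuchen Liu on the largest volume of a singularity that is not a quotient of a complete intersection, and we restrict the singularities of K-semistable Fano threefolds of volume at least $13$.
\end{abstract}

\maketitle

\section{Introduction}

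The local volume $\hvol(x,X)$ of a klt singularity was defined by Chi Li \cite{Li18}. On a K-semistable Fano variety it is bounded below in terms of the anticanonical volume \cite{Liu18}, so a list of the singularities of large local volume restricts what can appear in K-moduli spaces. In dimension three, Liu and Xu \cite{LX19} showed that a singular point has local volume at most $16$. Liu \cite[Theorem 1.1]{Liu25} then proved that a Gorenstein canonical non-hypersurface point has local volume at most $9$, with equality only for $\frac13(1,1,1)$, and deduced a classification of the klt threefold singularities of local volume at least $9$. Han \cite{Han26} has since proved $\hvol\le n^{n-1}\mathrm{mld}$ in every dimension $n$, which gives the bound $9$ again. Toric singularities are studied in \cite{MS21}.

We extend Liu's theorem from $9$ down to $\frac{27}{5}$. Let $S_d$ be the smooth del Pezzo surface of degree $d\in\{6,7\}$, and let $S_d'$ be the toric del Pezzo surface of degree $d$ whose only singularity is an $A_1$-point. The \emph{anticanonical cone} over $S$ is $\Spec\bigoplus_{k\ge0}H^0(S,-kK_S)$.

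\begin{thm}\label{thm:main}
Let $x\in X$ be a Gorenstein canonical threefold singularity that is not a hypersurface singularity. Then $\hvol(x,X)>\frac{27}{5}$ if and only if the tangent cone of $x\in X$ is the anticanonical cone over one of the following surfaces $S$. In that case the local volume depends only on $S$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccc}
S&\bP^2&\bP^1\times\bP^1&\bF_1&S_7&\bP(1,1,2)&S_7'&S_6&S_6'\\ \hline
\hvol&9&8&\frac{46+13\sqrt{13}}{12}&\frac{59+11\sqrt{33}}{18}&\frac{27}{4}&\nu&6&\frac{11+5\sqrt5}{4}
\end{array}
\]
The values decrease from left to right, and $\nu\approx6.08$ is the minimum of the function \eqref{eq:nu}. If $S$ is smooth, then $x\in X$ is analytically isomorphic to the cone.
\end{thm}

The threshold comes from the next result. We write $\crex(x,X)$ for the number of divisors with center $x$ and log discrepancy $1$.

\begin{thm}\label{thm:crex}
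If a Gorenstein canonical threefold singularity satisfies $\crex(x,X)\ge2$, then $\hvol(x,X)\le\frac{27}{5}$. The bound is attained by $\frac15(1,2,2)$.
\end{thm}

Without the Gorenstein assumption we obtain the following.

\begin{thm}\label{thm:klt}
A klt non-hypersurface threefold singularity has local volume greater than $\frac{27}{5}$ if and only if it is a quotient singularity of order at most $4$, a quasi-\'etale $\mu_2$-quotient of a $cA_1$-singularity, or one of the singularities listed in Theorem \ref{thm:main}. A hypersurface threefold singularity of local volume greater than $\frac{27}{5}$ is of type $cA_{\le4}$ or $cD_4$.
\end{thm}

Call a singularity \emph{LCIQ} if it is a finite quasi-\'etale quotient of a local complete intersection. The next statement answers \cite[Question 5.4]{Liu25} affirmatively, and also identifies the equality case and the next value.

\begin{cor}\label{cor:lciq}
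A klt threefold singularity that is not LCIQ has local volume at most $\frac{46+13\sqrt{13}}{12}$. Equality holds only for the anticanonical cone over $\bF_1$. All the others have local volume at most $\frac{59+11\sqrt{33}}{18}$, and this value is attained.
\end{cor}

In \cite[Theorem 1.3]{Liu25}, all singular points of a K-semistable Fano threefold are described when its volume is at least $22$. We can now start from $13$.

\begin{thm}\label{thm:moduli}
Let $X$ be a K-semistable $\bQ$-Fano threefold and $x\in X$ a singular point.
\begin{enumerate}
\item If $(-K_X)^3\ge13$, then $x\in X$ is among the singularities listed in Theorem \ref{thm:klt}.
\item If $(-K_X)^3\ge17$, then $x\in X$ is of type $cA_{\le3}$, a quotient singularity of order at most $3$, a $\mu_2$-quotient of an ordinary double point, or the anticanonical cone over $\bF_1$.
\item If $(-K_X)^3\ge19$, then $x\in X$ is of type $cA_{\le2}$ or a quotient singularity of order at most $3$.
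\end{enumerate}
\end{thm}

We outline the proofs. As in \cite{LX19,Liu25}, we use crepant models and induction on $\crex$. When $\crex=1$ we also follow those papers and \cite{Gro97} in using Reid's list of non-normal del Pezzo surfaces. When $\crex\ge2$ we replace the case analysis of \cite{Liu25} by a numerical argument. If the volume exceeds $\frac{27}{5}$, comparison with the minimizing valuation shows that any two crepant divisors satisfy $\ord_{E_2}\le2\ord_{E_1}$. The joint distribution of these two valuations has a concave density, and for a well-chosen pair adjunction bounds this density. The filtrations of Xu--Zhuang \cite{XZ21} that interpolate between the two valuations then give a contradiction. Finally, a deformation argument computes the volume from the tangent cone.

The lower bound in Proposition \ref{prop:compare} is a variant of the index bound in \cite[Section 3]{Han26}. The colength count in its proof is the one used in \cite[Section 3]{Ope26} to bound stabilizers on cones. We give a full proof in the form that we need.

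\section{Preliminaries}

We work over $\bC$ and use the terminology of \cite{KM98}. Throughout, $x\in X$ is a klt threefold singularity, $(R,\fm)$ is its local ring, and $V:=\hvol(x,X)$. We shrink $X$ freely. For a valuation $v$ centered at $x$, put $\fa_t(v)=\{f\in R: v(f)\ge t\}$. Thus $V=\inf_vA_X(v)^3\vol(v)$, where $\vol(v)=\lim 6t^{-3}\len(R/\fa_t(v))$. The local volume depends only on the completion of $R$ \cite[Proposition 2.24]{HLQ23}.

\subsection{Local volumes}

\begin{thm}\label{thm:known}
The following hold.
\begin{enumerate}
\item {\rm\cite{Blu18,LX18,XZ25}} There is a minimizer $v$, and $\gr_vR$ is finitely generated. The cone $X_0=\Spec\gr_vR$ is klt, and its vertex has local volume $V$. The weight valuation of $X_0$ has the same volume and log discrepancy as $v$.
\item {\rm\cite{LX19}} We have $V\le27$, and $V\le16$ if $x$ is singular.
\item {\rm\cite[Theorem 1.3]{XZ21}} A quasi-\'etale Galois cover of germs multiplies the local volume by its degree.
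\item {\rm\cite[Corollary 2.12]{LX19}} If $Y\to X$ is a crepant projective birational morphism and $y\in Y$ lies over $x$, then $\hvol(y,Y)\ge V$.
\item {\rm\cite[Theorem 27]{Liu18}, \cite[Theorem 3.11]{XZ21}} For valuations $v_1,v_2$ centered at $x$ with finite log discrepancy, put $\fc_m=\sum_{i=0}^m\fa_i(v_1)\cap\fa_{m-i}(v_2)$. Then
\[
V\le\bigl(A_X(v_1)+A_X(v_2)\bigr)^3\mult(\fc_\bullet).
\]
\end{enumerate}
\end{thm}

\subsection{Crepant exceptional divisors}

Let $x\in X$ be Gorenstein canonical. A \emph{crepant model} is a projective birational morphism $\pi:Y\to X$ with $Y$ normal and $K_Y=\pi^*K_X$. A \emph{crepant divisor over $x$} is a divisor with center $x$ and log discrepancy $1$. By \cite{BCHM10}, any set of them is exactly the set of exceptional divisors of some $\bQ$-factorial crepant model. Each one, say $E$, is also the only exceptional divisor of a unique crepant model $Y_E$ on which $-E$ is ample.

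\begin{thm}[{\cite[Theorems 5.34 and 5.35]{KM98}}]\label{thm:reid}
We have $\crex(x,X)=0$ if and only if $x\in X$ is cDV. If $x\in X$ is not a hypersurface singularity, then the blow-up of $\fm$ is a crepant model, and the embedding dimension exceeds the multiplicity by one.
\end{thm}

\begin{lem}\label{lem:index}
Suppose that $V>\frac{27}{5}$. Let $Y$ be a crepant model and $y\in Y$ a point over $x$. Every finite subgroup of $\mathrm{Cl}(\cO_{Y,y})$ has order at most $4$, and if its order is $3$ or $4$ then the associated cover is smooth. Every singular curve of $Y$ over $x$ has transversal type $A_k$ with $k\le3$.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:known}(2)--(4), noting that $3\cdot\frac{27}{5}>16$. At a general point of a singular curve, $Y$ is analytically $(\bC^2/G)\times\bC$, which has local volume $27/|G|$.
\end{proof}

\subsection{Ruled surfaces}\label{sec:ruled}

Let $S$ be a $\bP^1$-bundle over a curve of genus $g$. We denote by $\varphi$ a fiber and by $\sigma$ a section of minimal self-intersection $-n$, and we set $\eta=\sigma+\frac n2\varphi$. Then $\eta^2=0$, $K_S\equiv-2\eta+(2g-2)\varphi$, and $n\ge-g$. Every irreducible curve has class $a\eta+b\varphi$ with $b\ge0$, except for $\sigma$ when $n>0$.

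\section{Comparing divisors with the minimizer}

\begin{prop}\label{prop:compare}
Let $v$ be a minimizer with $A_X(v)=1$, and put $\alpha=V/9$. For every divisor $E$ with center $x$ and every nonzero $f\in R$,
\[
\alpha\,v(f)\le\ord_E(f)\le\bigl(3A_X(E)-2\alpha\bigr)\,v(f).
\]
\end{prop}

\begin{proof}
\emph{Step 1: from an arc to an orbit.}
Given $f$, a general curve germ transverse to $E$ gives a local homomorphism $\gamma:R\to\bC[[t]]$ with $\ord_\gamma f=\ord_Ef$. Choose $f_1,\dots,f_N\in\fm$ whose initial forms generate $R_0:=\gr_vR$, and put $\lambda=\min_i\ord_\gamma(f_i)/v(f_i)$. Each valuation ideal $\fa_\mu(v)$ is generated by the monomials in the $f_i$ of value at least $\mu$. Hence $\ord_\gamma\ge\lambda v$ on $R$, and the first inequality will follow from $V\le9\lambda$.

Send the initial form of $h\in R$ to the coefficient of $t^{\lambda v(h)}$ in $\gamma(h)$. This defines a point $p\in X_0=\Spec R_0$ other than the vertex. Homogeneous functions that do not vanish at $p$ have degree in $\lambda^{-1}\bZ$. Let $T$ be the torus defined by the grading, and let $P\subset R_0$ be the ideal of $\overline{T\cdot p}$. The graded pieces of $R_0/P$ have dimension at most one, and their degrees generate a group $\ell\bZ$ with $\ell\ge1/\lambda$. In particular, the orbit is a curve.

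\emph{Step 2: the lower bound.}
At the generic point of the orbit, $X_0$ has a quotient surface singularity. Let $u$ be the restriction to $X_0$ of the order of vanishing on the smooth cover. It is $T$-invariant, and $A_{X_0}(u)=2$. The homogeneous $P$-primary ideal $\fb_j=\{u\ge j\}$ has colength at most $j(j+1)/2$ at $P$. So $R_0/\fb_j$ is an iterated extension of at most $j(j+1)/2$ torsion-free graded $R_0/P$-modules of rank one. Its part with degrees in an interval of length $\delta$ therefore has dimension at most $\frac{j(j+1)}{2}(\frac\delta\ell+1)$.

For $\epsilon>0$ define $w(\sum h_\mu)=\min_\mu(\mu+\epsilon u(h_\mu))$, where $h_\mu$ has degree $\mu$. This is the twist of $\epsilon u$ by the Reeb vector, so it is centered at the vertex and has log discrepancy $1+2\epsilon$. Put $\kappa=\sqrt{\ell V}$ and $\mu_0=m/(1+\epsilon\kappa)$. To bound the colength of $\fa_m(w)$, count all of $R_0$ in degrees below $\mu_0$, and use the estimate above in degrees between $\mu_0$ and $m$. This gives
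\[
6\len\bigl(R_0/\fa_m(w)\bigr)\le V\mu_0^3+\frac{(m-\mu_0)^3}{\epsilon^2\ell}+o(m^3)=\frac{Vm^3}{(1+\epsilon\kappa)^2}+o(m^3).
\]
The vertex has local volume $V$, so $(1+\epsilon\kappa)^2\le(1+2\epsilon)^3$. Letting $\epsilon\to0$ gives $\kappa\le3$. Hence $V\le9/\ell\le9\lambda$.

\emph{Step 3: the upper bound.}
Let $0\ne f\in\fm$ and $\tau=\ord_E(f)/v(f)$. Form $\fc_\bullet$ as in Theorem \ref{thm:known}(5) from $v$ and $\epsilon\ord_E$. Put
\[
M=\frac{m+1}{1+\epsilon\alpha},\qquad\beta=\frac{1+\epsilon\tau}{1+\epsilon\alpha}\,v(f).
\]
By the lower bound, $\fc_m\supset f^k\fa_{M-k\beta}(v)$ for all $k\ge0$. Let $l(\mu)=\len(R/\fa_\mu(v))$. The function
\[
h(\mu)=\len\bigl(R/(fR+\fa_\mu(v))\bigr)=l(\mu)-l(\mu-v(f))
\]
is nondecreasing. Filtering $R/\fc_m$ by powers of $f$, we find
\[
\len(R/\fc_m)\le\sum_{k\ge0}h(M-k\beta)\le\frac1\beta\int_0^{M+\beta}h\le\frac{v(f)}{\beta}\,l(M+\beta).
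\]
Thus $\mult(\fc_\bullet)\le V(1+\epsilon\alpha)^{-2}(1+\epsilon\tau)^{-1}$. Theorem \ref{thm:known}(5) now yields $(1+\epsilon\alpha)^2(1+\epsilon\tau)\le(1+\epsilon A_X(E))^3$. Letting $\epsilon\to0$ gives $2\alpha+\tau\le3A_X(E)$.
\end{proof}

\begin{cor}\label{cor:half}
Let $x\in X$ be Gorenstein canonical with $V>\frac{27}{5}$, and let $E,E'$ be crepant divisors over $x$. Put
\[
c(E'/E):=\inf_{0\ne f\in\fm}\frac{\ord_{E'}(f)}{\ord_E(f)}.
\]
Then $c(E'/E)\ge\frac12$. If $c(E'/E)<1$, then $c(E'/E)\le\frac34$.
\end{cor}

\begin{proof}
Since $\alpha>\frac35$, Proposition \ref{prop:compare} gives $c(E'/E)\ge\alpha/(3-2\alpha)>\frac13$. As $-E$ is ample on $Y_E$, this number is the coefficient of $E'$ in the pull-back of $E\subset Y_E$. It lies in $\frac13\bZ\cup\frac14\bZ$ by Lemma \ref{lem:index}.
\end{proof}

\section{Proofs}

In this section $x\in X$ is Gorenstein canonical.

\subsection{Cases when $\crex=1$}

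We begin with an estimate for non-normal exceptional divisors. It will be used again when $\crex\ge2$.

\begin{prop}\label{prop:node}
Let $Y$ be a crepant model, $E\subset Y$ a $\bQ$-Cartier prime divisor over $x$, and $C\subset E$ an irreducible curve. Assume that at the generic point of $C$, the threefold $Y$ is smooth and $E$ has an ordinary node. Assume that $E$ is covered by a family of curves whose general member has degree $1$ against $-E$ and passes through a general point of $C$. Assume also one of the following:
\begin{enumerate}
\item monodromy along $C$ interchanges the two branches of $E$;
\item $C\cong\bP^1$, and $\cI_C\otimes H$ is globally generated for a line bundle $H$ with $(H\cdot C)=1$.
\end{enumerate}
Then $V\le\frac{16}{3}$.
\end{prop}

\begin{proof}
Let $F$ be the divisor obtained by blowing up the generic point of $C$. Since $A_X(F)=2$, it is enough to show that $\vol(\ord_F)\le\frac23$.

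For $f\in R$ write $\operatorname{div}_Y(f)=jE+D$ with $j=\ord_Ef$. Intersecting $D$ with a general curve of the family gives $\mult_CD\le j$. Hence
\begin{equation}\label{eq:three}
\ord_Ff=2j+\mult_CD\le3\ord_Ef.
\end{equation}

Fix $k$ divisible by $6$, and let $\cI=\{\ord_F\ge k\}\subset\cO_Y$. Take a log resolution of $\cI$ that is the blow-up of $C$ over the generic point of $C$. Let $\Theta$ be $\frac2k$ times the average of several general members of a sufficiently ample linear system twisted by $\cI$. Run the MMP over $Y$ for the log canonical divisor whose boundary is the strict transform of $\Theta$ plus all exceptional divisors. This divisor is numerically trivial over the generic point of $C$, so $F$ survives on the resulting $\bQ$-factorial dlt model $Z$. By the negativity lemma, every exceptional divisor $G$ of $Z\to Y$ satisfies
\begin{equation}\label{eq:dlt}
A_X(G)\le\tfrac2k\ord_G(\cI).
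\end{equation}
Resolve $F\subset Z$ minimally and contract to a $\bP^1$-bundle $S$ over the normalization of $C$. The branches of $E$ define a reduced bisection $\Sigma\subset S$.

Let $\omega$ generate $\omega_X$, and let $f\in\fa_k(\ord_F)$. By \eqref{eq:dlt}, $f\omega^{-k/2}$ is a regular section of $-\frac k2(K_Z+F)$. By \eqref{eq:three}, it vanishes to order at least $k/3$ along $E$. Since the different is effective, taking residues along $F$ gives an injection
\[
\fa_k(\ord_F)/\fa_{k+1}(\ord_F)\hookrightarrow H^0(S,N),\qquad N:=-\tfrac k2K_S-\tfrac k3\Sigma.
\]

Use the notation of Section \ref{sec:ruled}. In case (2), let $h$ be a general section of $\cI_C\otimes H$. Since $\cI_C^k\subset\cI$, inequality \eqref{eq:dlt} shows in the same way that $h^2\omega^{-1}$ induces a section of $-K_S+2\varphi$. It does not vanish identically on $\sigma$, because $h$ has general normal direction along $C$. Hence $0\le(-K_S+2\varphi)\cdot\sigma=4-n$.

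Write $\Sigma\equiv2\eta+\beta\varphi$. Adjunction and the Hurwitz formula give $\beta\ge0$. The degree of $N$ on a fiber is $k/3$, and for $0\le t\le k/3$ we have
\[
(N-t\sigma)\cdot\sigma=k\bigl(1-g-\tfrac\beta3\bigr)+n\bigl(t-\tfrac k6\bigr).
\]
If $n\le0$, this is at most $k$, since $|n|\le g$. If $n>0$ and $\sigma\not\subset\Sigma$, it is again at most $k$, since $\beta-n=\Sigma\cdot\sigma\ge0$. If $n>0$ and $\sigma\subset\Sigma$, we are in case (2). The degree is then at most $k+n(t-\frac k6)$, which is nonnegative and has average $k$. Filtering by the order of vanishing along $\sigma$, we get in all cases
\[
h^0(S,N)\le\bigl(\tfrac k3+1\bigr)(k+1).
\]
The ring $\gr_FR$ is a domain whose degrees generate $\bZ$. So its piece of degree $k$ has dimension at most $k^2/3+O(k)$ for every $k$, and $\vol(\ord_F)\le\frac23$.
\end{proof}

\begin{prop}\label{prop:one}
Suppose that $\crex(x,X)=1$ and $V>\frac{27}{5}$. Then the blow-up of $\fm$ is a crepant model. Its exceptional divisor $E$ is Cartier and is a Du Val del Pezzo surface of degree at least $6$. The tangent cone of $x\in X$ is the anticanonical cone over $E$.
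\end{prop}

\begin{proof}
Let $E$ be the crepant divisor over $x$, and put $Y=Y_E$. No other crepant divisor has its center in $E$. Hence $Y$ is cDV along $E$ and has only finitely many singular points on $E$. The link of a threefold hypersurface singularity is simply connected \cite{Mil68}, so the local index one covers of $E$ are trivial. Thus $E$ is Cartier, and it is an integral Gorenstein surface with $-K_E=-E|_E$ ample. Its degree satisfies $d=(E^3)=\vol(\ord_E)\ge V$, so $d\ge6$.

Kawamata--Viehweg vanishing for the sheaves $\cO_Y(-kE)$ gives $\gr_ER=\bigoplus_kH^0(E,-kK_E)$ and $h^0(E,-K_E)=d+1$. So $x\in X$ is not a hypersurface singularity. By Theorem \ref{thm:reid}, $Y$ is the blow-up of $\fm$, we have $\fm\cO_Y=\cO_Y(-E)$, and $E\subset\bP^d$ is anticanonically embedded. It is not a cone, because its points have embedding dimension at most $4$.

Suppose that $E$ is not normal. By \cite{Rei94} (see also \cite[Theorem 5.2]{Gro97}), its normalization is one of the smooth scrolls $\bF_{d-2;1}$ and $\bF_{d-4;2}$. The conductor is a reduced conic that contains a section of the scroll, and it maps two-to-one onto a line $C\subset\bP^d$, along which $E$ is generically nodal. The rulings have degree $1$ against $-E$. Since $C=\{x\}\times C$ is cut out in $X\times\bP^d$ by $\fm$ and linear forms, $\cI_C\otimes\cO_Y(-E)$ is globally generated. Proposition \ref{prop:node}(2) gives $V\le\frac{16}{3}$, a contradiction.

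Thus $E$ is normal and not a cone, so it is Du Val \cite{HW81}. Its anticanonical ring is generated in degree one, which gives $\gr_\fm R=\gr_ER$.
\end{proof}

\subsection{Cases when $\crex\ge2$}

Suppose that Theorem \ref{thm:crex} fails, and take a counterexample $x\in X$ with $\crex(x,X)$ minimal. Theorem \ref{thm:known}(4) and minimality give the following.
\begin{itemize}
\item[($*$)] On a crepant model that extracts some crepant divisor over $x$, each point over $x$ is either cDV or as in Proposition \ref{prop:one}.
\end{itemize}

Let $E_1\ne E_2$ be crepant divisors over $x$. Put $c_1=c(E_1/E_2)$, $c_2=c(E_2/E_1)$ and $D_s=E_1+sE_2$. The two valuations are not proportional, so $c_1c_2<1$. By Corollary \ref{cor:half}, the interval $[c_2,1/c_1]$ lies in $[\frac12,2]$.

Consider the $\bQ$-factorial crepant models whose exceptional divisors are exactly $E_1$ and $E_2$. The divisor $-D_{c_2}$ is nef on such a model dominating $Y_{E_1}$, and $-D_{1/c_1}$ is nef on one dominating $Y_{E_2}$. So $-D_s$ is movable on the whole interval. By \cite{BCHM10} there are a subdivision $c_2=s_0<\dots<s_N=1/c_1$ and such models $Y_k$ with $-D_s$ semiample on $Y_k$ for $s\in[s_{k-1},s_k]$. By uniqueness of $Y_{E_i}$, the ample model of $-D_s$ contracts $E_2$ only for $s=c_2$, and contracts $E_1$ only for $s=1/c_1$. Define
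\[
\rho(s)=-(D_s\cdot E_1\cdot E_2)_{Y_k}\qquad\text{for }s\in[s_{k-1},s_k].
\]

\begin{lem}\label{lem:concave}
The function $\rho$ is well defined, nonnegative and concave on $[c_2,1/c_1]$. For $(a,b)\in\{(1,1),(1,0),(0,1)\}$ we have
\begin{equation}\label{eq:integral}
V\le2(a+b)^3\int_{c_2}^{1/c_1}\frac{\rho(s)}{(a+bs)^3}\,ds.
\end{equation}
\end{lem}

\begin{proof}
Let $\Phi(i,j)$ be the multiplicity of the graded sequence $\fa_{mi}(\ord_{E_1})\cap\fa_{mj}(\ord_{E_2})$. For $j/i\in[s_{k-1},s_k]$ it equals $(iE_1+jE_2)^3$, computed on $Y_k$. For $j/i\le c_2$ it is independent of $j$, and for $j/i\ge1/c_1$ it is independent of $i$.

At an interior wall $s_k$, both $Y_k$ and $Y_{k+1}$ are small over the ample model $Z$ of $-D_{s_k}$. Let $P$ and $P'$ be the pull-backs of $E_2$ from $Y_k$ and $Y_{k+1}$ to a common resolution. Over $Z$, both $P$ and $-P'$ are nef. So $G=P'-P$ is effective and exceptional, and it lies over finitely many points of $Z$. It follows that the cubic polynomial $\Phi$ changes across the wall by $\kappa(j-s_ki)^3$, where
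\[
\kappa=P'^3-P^3=G\cdot(P^2+PP'+P'^2)=G\cdot P\cdot P'\le0.
\]
Since $\rho(s)=-\frac16\partial_i\partial_j\Phi(1,s)$, the function $\rho$ changes by $\kappa s_k(s-s_k)$. So it is continuous and concave. It is nonnegative because $-D_s$ is nef. The function $\Phi$ is also $C^1$ across the two boundary rays, since $D_{c_2}^2\cdot E_2=0$ and $D_{1/c_1}^2\cdot E_1=0$.

Choose bases of large Artinian quotients of $R$ compatible with both valuations. Give the point $\frac1m(\ord_{E_1}f,\ord_{E_2}f)$ mass $6/m^3$ for each basis element $f$. The mass of $\{i'<i\text{ or }j'<j\}$ tends to $\Phi(i,j)$. So these measures converge to $-\partial_i\partial_j\Phi\,di\,dj=6i\rho(j/i)\,di\,dj$, supported on the cone over $[c_2,1/c_1]$. The limit mass of $\{ai+bj<1\}$ is $2\int\rho(s)(a+bs)^{-3}ds$. For $(a,b)=(1,1)$ this is the multiplicity in Theorem \ref{thm:known}(5). In the other two cases it is $\vol(\ord_{E_1})$ or $\vol(\ord_{E_2})$.
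\end{proof}

Now choose the pair $\{E_1,E_2\}$ with $\Phi(1,1)$ minimal, and number it so that $c_1\le c_2$. Then $c_1<1$. Put $s_*=\max\{1,c_2\}$, so that $1\le s_*<1/c_1\le2$. Let $D=D_{s_*}$, and let $Y=Y_k$ be the model with $s_*\in[s_{k-1},s_k)$. The affine function
\[
L(s)=-(D_s\cdot E_1\cdot E_2)_Y
\]
agrees with $\rho$ on $[s_{k-1},s_k]$. By concavity, $\rho\le L$ on $[c_2,1/c_1]$.

\begin{lem}\label{lem:small}
Every other crepant divisor $E_3$ over $x$ has coefficient less than $1$ in the pull-back of $D$ from $Y$. Moreover, $Y$ is smooth at the generic points of $E_1\cap E_2$.
\end{lem}

\begin{proof}
For divisible $m$, the ideal $I=\fa_m(\ord_{E_1})\cap\fa_m(\ord_{E_2})$ generates $\cO_Y(-mD)$. If the coefficient of $E_3$ is at least $1$, then $I\subset J:=\fa_m(\ord_{E_2})\cap\fa_m(\ord_{E_3})$. The choice of the pair forces $I$ and $J$ to have the same multiplicity. Both are integrally closed, so $I=J$ by Rees's theorem. But $E_1$ appears on the normalized blow-up of $I$, since $s_*<1/c_1$, whereas only $E_2$ and $E_3$ can appear on that of $J$. This proves the first claim.

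Suppose that $E_1\cap E_2$ contains a singular curve, of transversal type $A_r$. Let $g_1,\dots,g_r$ be the coefficients of the chain of exceptional curves in the pull-back of $E_1+E_2$. Intersecting with the sum of these curves gives $g_1+g_r\ge2$. This contradicts the first claim, since $E_1+E_2\le D$.
\end{proof}

\begin{lem}\label{lem:two}
We have $L(1)\le2$.
\end{lem}

\begin{proof}
Blow up the finitely many non-cDV points $y\in Y$ over $x$. By ($*$), each gives a Cartier prime divisor $P_y$, which is the only crepant divisor over $y$. Then take a $\bQ$-factorial terminalization, and call the composite $p:W\to Y$. The divisor $-P_y$ is $p$-nef. All Weil divisors on $W$ are Cartier \cite[Lemma 5.1]{Kaw88}. Write
\[
p^*(E_1+E_2)=\tE_1+\tE_2+G,
\]
and let $C=\tE_1\cap\tE_2$ as a scheme. By Lemma \ref{lem:small}, the coefficients of $G$ are less than $1$, and $\lfloor p^*D\rfloor=\tE_1+\tE_2$. The same lemma gives $p_*[C]=E_1\cdot E_2$, so
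\[
L(1)=-(\tE_1+\tE_2)\cdot C-G\cdot C.
\]

\emph{The first term is at most $2$.}
Let $\mathcal J$ be the multiplier ideal of $(W,\{p^*D\})$. Nadel vanishing gives $H^2(W,\mathcal J(-\tE_1-\tE_2))=0$. As the cosupport of $\mathcal J$ has dimension at most one, $H^2(W,\cO_W(-\tE_1-\tE_2))=0$. Also $H^1(W,\cO_W(-\tE_i))=0$, because $H^1(W,\cO_W)=0$ and $H^0(\tE_i,\cO_{\tE_i})=\bC$. The Koszul resolution now gives $H^1(W,\cI_C)=0$, so $h^0(\cO_C)\le1$. By adjunction,
\[
-(\tE_1+\tE_2)\cdot C=-\deg\omega_C=2\chi(\cO_C)\le2.
\]

\emph{We have $G\cdot C\ge0$.}
The set $\operatorname{Supp}G\cap C$ lies over finitely many points $y\in E_1\cap E_2$. So $G\cdot\tE_1\cdot\tE_2$ is a sum of local contributions from the fibers $p^{-1}(y)$, each independent of the order of the factors \cite[Section 2.4]{Ful98}. Fix such a point $y$.

We claim that one of the $E_i$ contains no singular curve of $Y$ through $y$. Otherwise, take such curves $\Gamma_i\subset E_i$. By Lemma \ref{lem:small}, $\Gamma_i\not\subset E_{3-i}$, and $E_i$ is not Cartier at the generic point of $\Gamma_i$. Localizing at $\Gamma_1$ and $\Gamma_2$, we see that the subgroup of $\mathrm{Cl}(\cO_{Y,y})$ generated by $E_1$ and $E_2$ surjects onto a product of two nontrivial groups. By Lemma \ref{lem:index} it is $(\bZ/2)^2$, and the associated cover is smooth. The Galois group acts through $\mathrm{SL}_3$. Its element that changes the sign of the equations of both $E_1$ and $E_2$ therefore fixes a curve, which lies in both divisors. The image is a singular curve in $E_1\cap E_2$, contradicting Lemma \ref{lem:small}.

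Say $E_2$ contains no such curve. Near $p^{-1}(y)$, the divisor $p^*E_2-\tE_2$ is zero or a positive multiple of $P_y$. Thus $\tE_2$ is nef on $p^{-1}(y)$. The cycle $G\cdot\tE_1$ is effective, and each of its components either meets $\tE_2$ properly or lies in a fiber of $p$. So the contribution of $y$ is nonnegative.
\end{proof}

One more estimate is needed when $\ord_{E_2}\ge\ord_{E_1}$.

\begin{lem}\label{lem:slope}
If $c_2\ge1$, then $L$ has slope at most $12c_2$.
\end{lem}

\begin{proof}
Here $Y=Y_1$. There is a morphism $q:Y\to Y_{E_1}$ that contracts $E_2$, the divisor $-E_2$ is $q$-nef, and $D=q^*E_1$. The cycle $-D\cdot E_2$ is numerically a nonnegative combination of $q$-contracted curves. So the slope of $L$ is
\[
-E_1\cdot E_2^2=c_2(E_2^3)-(D\cdot E_2^2)\le c_2(E_2^3).
\]
We show that $(E_2^3)\le12$. If $q(E_2)$ is a point, then by ($*$) the number $(E_2^3)$ is the degree of a Du Val del Pezzo surface, so it is at most $9$.

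Otherwise $q(E_2)$ is a curve of transversal type $A_r$ with $r\le3$, and $E_2$ corresponds to a monodromy orbit in the chain of $r$ exceptional curves. Suppose that this orbit has two elements. If $r=3$, the middle curve has coefficient at least $c_2$ in the pull-back of $D$, contrary to Lemma \ref{lem:small}. If $r=2$, Proposition \ref{prop:node}(1) applies to $E_2\subset Y$ and the components of the fibers of $q$, and gives $V\le\frac{16}{3}$. Hence the orbit is a single curve.

Let $\widetilde S$ be the minimal resolution of the normalization of $E_2$. It is ruled over the normalization of $q(E_2)$. Put $M=-E_2|_{\widetilde S}\equiv-(K_{\widetilde S}+\Delta)$, where $\Delta\ge0$ is given by adjunction. A horizontal component of $\Delta$ has coefficient $\frac12$ or $\frac23$ and maps onto a singular curve of $Y$. By Lemma \ref{lem:small}, that curve is not contained in $E_1$. Since $c_2M=(E_1-D)|_{\widetilde S}$, the divisor $M$ has nonnegative degree on the component.

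Contract $\widetilde S$ to a $\bP^1$-bundle $S$, and let $\overline M$ and $\overline\Delta$ be the push-forwards. As $M$ is nef on the fibers, $\overline M$ still has nonnegative degree on the horizontal components of $\overline\Delta$. Write $\overline\Delta\equiv a\eta+b\varphi$, where $0\le a<2$. Then
\[
(E_2^3)=M^2\le\overline M^{\,2}=2(2-a)(2-2g-b).
\]
If $b\ge0$, this is at most $8$. If $b<0$, then $n>0$ and $\sigma$ occurs in $\overline\Delta$, with coefficient $a_0\in\{\frac12,\frac23\}$. From $0\le\overline M\cdot\sigma\le2-n+a_0n$ we get $n\le6$. Thus $b\ge-a_0n/2\ge-2$ and $a\ge\frac12$, and $\overline M^{\,2}\le12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crex}]
We derive a contradiction in two cases.

\emph{Case 1: $c_2\ge1$.} Lemmas \ref{lem:two} and \ref{lem:slope} give $\rho(s)\le2+12c_2(s-1)$. By \eqref{eq:integral} with $(a,b)=(0,1)$,
\[
V\le2\int_{c_2}^2\frac{2+12c_2(s-1)}{s^3}\,ds\le\frac32+12\Bigl(2-\frac1{c_2}-\frac{3c_2}{4}\Bigr)\le\frac32+12(2-\sqrt3)<5.
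\]

\emph{Case 2: $c_2<1$.} By Corollary \ref{cor:half}, $[\frac34,\frac43]\subset[c_2,1/c_1]\subset[\frac12,2]$. By Lemma \ref{lem:two}, the homogeneous density $i\rho(j/i)$ is bounded on its support by a linear form in $(i,j)$ with value $2$ at $(1,1)$. These statements are symmetric in $E_1$ and $E_2$. After interchanging them if necessary, we have
\[
\rho(s)\le(d+2)s-d\qquad\text{for some }d\ge-1.
\]
Taking $s=\frac34$ shows that $d\le6$. If $d\le2$, the right side is nonnegative on $[\frac12,2]$, and \eqref{eq:integral} with $(a,b)=(1,1)$ gives
\[
V\le16\int_{1/2}^2\frac{(d+2)s-d}{(1+s)^3}\,ds=\frac{16}{3}.
\]
If $2<d\le6$, then \eqref{eq:integral} with $(a,b)=(0,1)$ gives
\[
V\le2\int_{d/(d+2)}^2\frac{(d+2)s-d}{s^3}\,ds=\frac{(d+4)^2}{4d}\le\frac92.
\]

Each case contradicts $V>\frac{27}{5}$. Finally, $\frac15(1,2,2)$ has local volume $\frac{27}{5}$, and the weights $\frac15(1,2,2)$ and $\frac15(3,1,1)$ define two crepant divisors over it.
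\end{proof}

\subsection{Computing the volume from the tangent cone}

There are twelve Du Val del Pezzo surfaces of degree at least $6$; see \cite{CP21}. Eight appear in Theorem \ref{thm:main}. The other four have degree $6$ and are the following weighted hypersurfaces, in coordinates $(x_1,x_2,z,u)$:
\begin{itemize}
\item[(I)] $\{x_1x_2=c(z,u)\}\subset\bP(1,2,1,1)$ with $c=z^3$, $z^2u$ or $z^3+u^3$, where $-K=\cO(2)$;
\item[(II)] $\{x_1x_2=z^2+u^4\}\subset\bP(1,3,2,1)$, where $-K=\cO(3)$.
\end{itemize}
All twelve are toric except for (II) and the last surface in (I).

Let $S$ be one of the twelve, and let $o\in X_0=\Spec R_0$ be its anticanonical cone. Let $T$ be a torus acting on $X_0$ and containing the grading. For each singular point $p\in S$, of type $A_{r_p}$, choose a $T$-eigenfunction $t_p\in R_0$ of degree one that does not vanish at $p$. Call a Reeb vector $\xi$ \emph{admissible} if $A_{X_0}(\wt_\xi)=1$ and
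\[
\wt_\xi(t_p)\ge\frac{r_p+1}{r_p+2}\qquad\text{for all }p.
\]

\begin{prop}\label{prop:lift}
If $x\in X$ has tangent cone $X_0$, then $\hvol(o,X_0)\le V\le\vol(\wt_\xi)$ for every admissible $\xi$. If $S$ is smooth, then $x\in X$ is analytically isomorphic to $o\in X_0$.
\end{prop}

\begin{proof}
The first inequality is lower semicontinuity of the local volume \cite{BL21}. For the second, we may perturb $\xi$ towards the grading and assume that it is rational and that the admissibility inequalities are strict.

We first show that the part of $T^1_{X_0}$ of positive degree has positive $\xi$-weights. Let $U=X_0\setminus\{o\}$. There is an exact sequence
\[
H^1(U,\mathcal T_U)\to\mathrm{Ext}^1(\Omega_U,\cO_U)\to H^0(U,\mathcal T^1_U),
\]
and $T^1_{X_0}$ embeds in the middle term. The first term vanishes in degrees $k\ge1$. Indeed, for toric $S$ we have $H^1(S,-kK_S)=0$, and $H^1(S,\mathcal T_S(-kK_S))=H^1(S,\Omega_S^{[1]}(-(k+1)K_S))=0$ by Bott vanishing \cite{BTLM97}. In the two non-toric cases, $X_0$ is a quasi-\'etale quotient of the isolated singularity $Q$ with equation $x_1x_2=z^3+u^3$ or $x_1x_2=z^2+u^4$. Then $H^1(U,\mathcal T_U)\subset H^1(Q\setminus0,\mathcal T_Q)=T^1_Q$, which lies in negative degrees.

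Now consider the third term. Along the orbit over $p$, the variety $U$ has eigencoordinates $(y_1,y_2,y_3,t_p)$ with $y_1y_2=y_3^{r+1}$, where $r=r_p$ and the $y_i$ have degree zero. The form $dt_p\wedge dy_1\wedge dy_3/y_1$ has the weight of the canonical generator, so $\wt(y_3)=1-\wt(t_p)$. In degree $k$, the sections of $\mathcal T^1_U$ along this orbit are spanned by the perturbations $t_p^ky_3^{r+1-j}$ of the equation, with $2\le j\le r+1$. Their weights relative to the equation are $k\wt(t_p)-j(1-\wt(t_p))$. These are positive for $k\ge1$ by strict admissibility.

Write $\widehat R$ as a quotient of the power series ring in an eigenbasis of the degree one part of $R_0$. Let $f$ be a row of $T$-homogeneous equations of $X_0$, and let $e$ be a matrix of $T$-homogeneous generating syzygies. They lift to equations $f+\sum_{k\ge1}f_k$ of $\widehat R$ and syzygies $e+\sum_{k\ge1}e_k$, where $f_k$ and $e_k$ raise degrees by $k$. Measure the $\xi$-weights of their terms relative to the corresponding entries of $f$ and $e$.

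Suppose that $f_j$ and $e_j$ have only positive weights for $j<k$. Let $f_k^-$ and $e_k^-$ be the parts of $f_k$ and $e_k$ of nonpositive weight. Then $f_k^-e+fe_k^-=0$. So $f_k^-$ defines a class in $T^1_{X_0}$ of degree $k$ with nonpositive weights, and this class vanishes. A change of coordinates and of equations, trivial below order $k$, removes $f_k^-$. Then $fe_k^-=0$, and a change of syzygies removes $e_k^-$. These changes converge $\fm$-adically.

In the limit, the $\xi$-initial forms of the equations are $f$, and all their syzygies lift. Hence the $\xi$-weights define a valuation $w$ on $R$ with $\gr_wR=R_0$. Since $X_0$ is klt, $w$ has the same volume and log discrepancy as $\wt_\xi$ (see \cite{LX18}). Thus $V\le\vol(\wt_\xi)$.

If $S$ is smooth, then $T^1_{X_0}$ vanishes in positive degrees, and the same procedure removes every $f_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
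Suppose that $V>\frac{27}{5}$. By Theorems \ref{thm:reid} and \ref{thm:crex} we have $\crex(x,X)=1$. By Proposition \ref{prop:one}, the tangent cone is the cone over one of the twelve surfaces. It remains to estimate $V$ for each of them, using Proposition \ref{prop:lift}.

\emph{The surfaces {\rm(I)} and {\rm(II)}.}
In case (I), give $(x_1,x_2,z,u)$ the weights $(\frac34,\frac34,\frac12,\frac12)$. The log discrepancy is $1$. At the $A_1$-point where $x_2\ne0$ we have $t_p=x_2$, of weight $\frac34$. At any other singular point $t_p$ is a quadratic form in $z,u$, of weight $1$. So this vector is admissible, and
\[
V\le\frac12\cdot\frac{3/2}{(3/4)^2(1/2)^2}=\frac{16}{3}.
\]
In case (II), use the weights $(\frac12,\frac56,\frac23,\frac13)$. The only singular point has type $A_2$, and $t_p=x_2$ has weight $\frac56$. This gives $V\le\frac{24}{5}$. So these four surfaces are excluded.

\emph{The eight toric surfaces.}
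Let $m_1,\dots,m_r$ be the vertices of the anticanonical polygon, in counterclockwise order. Reeb vectors of log discrepancy $1$ are parametrized by pairs $(p,q)$ for which all $w_j=1+\langle m_j,(p,q)\rangle$ are positive. Their volume is the convex function
\[
W(p,q)=\sum_j\frac{\det(m_j,m_{j+1})}{w_jw_{j+1}},
\]
and its minimum is $\hvol(o,X_0)$ \cite{MSY06}, \cite[Section 8]{Blu18}. For $\bP^2$, $\bP^1\times\bP^1$ and $S_6$, symmetry puts the minimum at the origin, where $W=K_S^2$. The value for $\bF_1$ is in \cite[Section 8.3]{Blu18}. For three more surfaces a reflection reduces the problem to one variable, with the following result.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c}
S&\text{vertices}&\text{minimum point}&\min W\\ \hline
S_7&(-1,0),(0,-1),(1,-1),(1,1),(-1,1)&p=q=\frac{19-3\sqrt{33}}{16}&\frac{59+11\sqrt{33}}{18}\\
\bP(1,1,2)&(0,1),(-2,-1),(2,-1)&(0,-\frac13)&\frac{27}{4}\\
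S_6'&(0,1),(-1,0),(-1,-1),(1,-1),(1,0)&(0,2-\sqrt5)&\frac{11+5\sqrt5}{4}
\end{array}
\]
For $S_7'$ the vertices are $(0,1),(-1,0),(-1,-1),(2,-1)$, and
\begin{equation}\label{eq:nu}
W=\frac1{w_1w_2}+\frac1{w_2w_3}+\frac3{w_3w_4}+\frac2{w_4w_1},\qquad(w_j)=(1+q,\,1-p,\,1-p-q,\,1+2p-q).
\end{equation}
At $(0.093,-0.277)$ we have $6.078<W<6.079$, and both partial derivatives are less than $0.005$ in absolute value. The domain lies in $[-1,1]^2$, so convexity gives $6.06<\nu<6.08$. The convex function $h(p)=W(p,-\frac13)$ satisfies $h(\frac1{12})=\frac{336}{55}$ and $-0.1<h'(\frac1{12})<0<h'(\frac1{10})$. Hence $h>6.1$ everywhere. By convexity, the minimum point of $W$ has $q>-\frac13$.

On each of the three singular surfaces, the $A_1$-point corresponds to the vertex $(0,1)$, so admissibility means $q\ge-\frac13$. Thus the minimizing Reeb vector is admissible in all eight cases. Proposition \ref{prop:lift} gives $V=\min W>\frac{27}{5}$, together with the analytic statement for smooth $S$.
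\end{proof}

\section{Applications and questions}

We use the following estimate from \cite[Proposition 4.1]{Liu25}. If $x\in X$ is the hypersurface $\{f=0\}\subset\bC^4$ and $w=(w_1,\dots,w_4)$ are positive weights, then
\[
V\le\Bigl(\sum w_i-w(f)\Bigr)^3\frac{w(f)}{w_1w_2w_3w_4}.
\]
The weights $(1,1,1,1)$ give $V\le3$ in multiplicity at least three. The weights $(k+1,k+1,2,2)$ give $V\le\frac{32}{k+1}$ for type $cA_k$. In the remaining case, $f=x_1^2+g(x_2,x_3,x_4)$ with $g$ of order at least three, and $(3,2,2,2)$ gives $V\le\frac{27}{4}$. If this singularity is not $cD_4$, we may assume that $x_2^2$ divides the cubic part of $g$. Then $(4,3,2,2)$ gives $V\le\frac92$.

\begin{proof}[Proof of Theorem \ref{thm:klt}]
The statement on hypersurfaces follows from these estimates. The Gorenstein non-hypersurface case is Theorem \ref{thm:main}. Suppose that $K_X$ has index $r\ge2$ and $V>\frac{27}{5}$. The index one cover has local volume $rV$. If $r\ge3$, the cover is smooth and $r\le4$. If $r=2$, its local volume exceeds $\frac{54}{5}>\frac{32}{3}$. It is then a hypersurface by Theorem \ref{thm:main}, and it is smooth or $cA_1$ by the estimates above.

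Conversely, a $cA_1$-singularity has local volume $16$, $\frac{125}{9}$ or $\frac{27}{2}$, and the value $16$ occurs only for the ordinary double point \cite[Example 5.2]{Liu25}. So the listed quotients have local volume at least $\frac{27}{4}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lciq}]
The cones over $\bP^2$ and $\bP^1\times\bP^1$ are quotients of a smooth point and of an ordinary double point. By Theorems \ref{thm:main} and \ref{thm:klt}, a singularity with $V>\frac{59+11\sqrt{33}}{18}$ is therefore LCIQ or the cone over $\bF_1$.

The cones over $\bF_1$ and $S_7$ are not LCIQ. Their links are simply connected, since the canonical class is primitive, so they have no nontrivial quasi-\'etale covers. The cone of degree $d\in\{7,8\}$ has multiplicity $d$ and embedding codimension $d-2$. As $d<2^{d-2}$, it is not a complete intersection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
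By \cite{Liu18}, $\hvol(x,X)\ge\frac{27}{64}(-K_X)^3$. In the three cases this exceeds $\frac{27}{5}$, $7$ and $8$, respectively. The statements follow from Theorems \ref{thm:main} and \ref{thm:klt} and the values recalled in this section.
\end{proof}

Corollary \ref{cor:half} needs the strict inequality $V>\frac{27}{5}$, and we have not determined the equality case of Theorem \ref{thm:crex}. Apart from that corollary, our estimates stop at $\frac{16}{3}$, the local volume of a $\mu_3$-quotient of the ordinary double point.

\begin{que}
Is $\frac15(1,2,2)$ the only Gorenstein canonical non-hypersurface threefold singularity with $\frac{16}{3}<\hvol(x,X)\le\frac{27}{5}$?
\end{que}

\end{document}
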